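\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{Stability thresholds and the trace operator in families of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\delta$-invariant of a K\"ahler class is lower semicontinuous in the analytic Zariski topology in smooth families of compact K\"ahler manifolds, with no projectivity assumption. The local $\delta$-invariant has the same property on the total space. For an arbitrary quasi-plurisubharmonic weight a countable version holds, provided the weight is restricted to the fibers by the trace operator. We also show that optimal Moser--Trudinger constants are multiplicative under products.
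\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$ and volume $V=\int_X\omega^n$. For a prime divisor $E$ on a smooth model $\mu\colon X'\to X$, let $A(E)$ be its log discrepancy and put
\[
S(E)\coloneqq\frac1V\int_0^\infty\vol(\mu^*\{\omega\}-s\{E\})\,\mathrm ds .
\]
Given a quasi-plurisubharmonic (qpsh) weight $\psi$ and $x\in X$, the local and global stability thresholds are
\begin{equation}\label{eq:delta}
\delta_x(X,\omega,\psi)\coloneqq\max\Big\{0,\ \inf_{E:\,x\in\mu(E)}\frac{A(E)-\nu(\psi,E)}{S(E)}\Big\},\qquad
\delta(X,\omega,\psi)\coloneqq\inf_{x\in X}\delta_x(X,\omega,\psi).
\end{equation}
Both are set equal to $0$ if $\psi\equiv-\infty$. The invariant $\delta$ comes from the work of Fujita--Odaka and Blum--Jonsson on ample line bundles \cite{FO18,BJ20}, and Darvas--Zhang developed it for transcendental classes \cite{DZ24}. It controls the existence of twisted K\"ahler--Einstein metrics \cite{BBJ21,Zha24,DZ24}.

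In this paper we determine how these numbers vary in holomorphic families. A weight on the total space may be identically $-\infty$ on some fibers. The trace operator of Darvas--Xia \cite{DX24} turns out to be the correct way to restrict it.

\paragraph{Zariski semicontinuity.}
By a \emph{K\"ahler family} we mean a proper holomorphic submersion $\pi\colon\cX\to B$ between connected complex manifolds, with connected fibers $X_b$, together with a smooth closed real $(1,1)$-form $\omega$ on $\cX$ whose restrictions $\omega_b$ are K\"ahler. The base need not be compact. A qpsh function $\psi$ on $\cX$ is of \emph{H\"older type} if locally $\psi=\log h+O(1)$ with $h\geq0$ H\"older continuous. This includes $\psi=0$ and all weights with analytic singularities. We write $\psi_b=\psi|_{X_b}$.

\begin{theorem}\label{thm:main}
Let $(\cX,\omega)\to B$ be a K\"ahler family and $\psi$ a qpsh function of H\"older type on $\cX$. For every $c\geq0$, the sets
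\[
Z_c\coloneqq\{x\in\cX:\delta_x(X_{\pi(x)},\omega_{\pi(x)},\psi_{\pi(x)})\leq c\}
\quad\text{and}\quad
\{b\in B:\delta(X_b,\omega_b,\psi_b)\leq c\}
\]
are closed analytic subsets of $\cX$ and $B$ respectively.
\end{theorem}

For projective families with a relatively ample line bundle, the semicontinuity of $\delta$ is a theorem of Blum--Liu \cite{BL22}, who also allow klt fibers. It was preceded by the openness theorems of Donaldson and Odaka for K\"ahler--Einstein Fano manifolds \cite{Don15,Oda13}. See \cite{PT25} for an analytic treatment of Fano families in the Euclidean topology. The argument of \cite{BL22} uses the finite dimensional spaces of filtrations of $H^0(X_b,L^k)$, which do not exist for a transcendental class. To our knowledge, Theorem~\ref{thm:main} is new for such classes, even when $\psi=0$ and $B$ is a point.

\paragraph{Arbitrary weights and the trace operator.}
For a general weight, $b\mapsto\delta(X_b,\omega_b,\psi_b)$ can jump on an uncountable polar subset of a curve. Replacing $\psi_b$ by the trace $\Tr_{X_b}\psi$ removes this behavior. When $\nu(\psi,X_b)>0$ we agree that $\Tr_{X_b}\psi\equiv-\infty$.

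\begin{theorem}\label{thm:trace}
Let $(\cX,\omega)$ be a connected compact K\"ahler manifold and $\pi\colon\cX\to B$ a holomorphic surjection with connected fibers onto a complex manifold. Let $B^\circ$ be the set of regular values, and let $\psi$ be any qpsh function on $\cX$. For every $c$, the set
\[
\{b\in B^\circ:\delta(X_b,\omega_b,\Tr_{X_b}\psi)<c\}
\]
is a countable union of analytic subsets of $B^\circ$. In particular, $\delta(X_b,\omega_b,\Tr_{X_b}\psi)$ equals its supremum for very general $b$.
\end{theorem}

Example~\ref{ex:sharp} shows that both the trace and the countable union are needed.

\paragraph{A minimum principle.}
We prove Theorem~\ref{thm:main} by realizing $Z_c$ as an intersection of Lelong upper level sets. Let $I$ be the Monge--Amp\`ere energy. A first guess would be to minimize the Ding functional on each fiber. However, that functional need not be convex along geodesics when the twisting form is not semipositive. We minimize instead
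\[
\log K_{\varphi}(x)-\gamma I(\varphi)
\]
over all potentials $\varphi$ on the fiber through $x$, where $K_\varphi$ is the Bergman kernel of a coordinate ball for the weight $\e^{-\gamma\varphi-\psi}$. The infimum is a qpsh function of $x\in\cX$ (Theorem~\ref{thm:min}). It is finite where $\delta_x>\gamma$, and it has a Lelong number bounded away from zero where $\delta_x\leq c<\gamma$. Siu's theorem \cite{Siu74} then applies.

Theorem~\ref{thm:min} is an infinite dimensional analogue of Kiselman's minimum principle \cite{Kis78}, and it rests on Berndtsson's theorem \cite{Ber06}. Local Bergman kernels along weak geodesics were used by Berman--Berndtsson to prove convexity of the K-energy \cite{BB17}.

\paragraph{Moser--Trudinger inequalities on products.}
For $\gamma>0$ put
\[
C_\gamma(X,\omega,\psi)\coloneqq\sup_{\varphi\in\PSH(X,\omega)\cap L^\infty}\frac1V\int_X\e^{-\gamma(\varphi-I(\varphi))-\psi}\,\omega^n\in(0,\infty].
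\]
Then $\delta$ is the supremum of all $\gamma$ with $C_\gamma<\infty$ (Corollary~\ref{cor:MT}). For ample classes this is due to Zhang \cite{Zha24}. We include a proof for K\"ahler classes, without claiming priority, because we need its local form.

\begin{theorem}\label{thm:product}
Let $(X_i,\omega_i)$, $i=1,2$, be connected compact K\"ahler manifolds with qpsh weights $\psi_i$. For every $\gamma>0$,
\[
C_\gamma(X_1\times X_2,\omega_1+\omega_2,\psi_1+\psi_2)=C_\gamma(X_1,\omega_1,\psi_1)\,C_\gamma(X_2,\omega_2,\psi_2).
\]
Consequently the $\delta$-invariant of the product is the minimum of those of the factors.
\end{theorem}

The last assertion extends Zhuang's product theorem \cite{Zhu20} to transcendental classes and arbitrary weights. We also show that $\delta=(n+1)V^{-1/n}$ on manifolds without subvarieties (Proposition~\ref{prop:simple}).

\paragraph{Further directions.}
Our fibers are smooth and our classes are K\"ahler. We do not treat singular fibers, big classes or Tian's $\alpha$-invariant. The extension problem and the Collins--Tosatti conjecture discussed in \cite{DX24} are not addressed here.

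\section{Notation and preliminaries}

We use $\ddc=\frac{\mathrm i}{2\pi}\partial\bar\partial$, and normalize Lelong numbers by $\nu(\log|f|^2,E)=\operatorname{ord}_Ef$. We write $\omega_u=\omega+\ddc u$. Products of currents are non-pluripolar unless stated otherwise. In this section $(X,\omega)$ and a qpsh weight $\psi\not\equiv-\infty$ are fixed.

\paragraph{Energy and envelopes.}
For bounded $\varphi\in\PSH(X,\omega)$ let
\[
I(\varphi)=\frac1{(n+1)V}\sum_{j=0}^n\int_X\varphi\,\omega_\varphi^j\wedge\omega^{n-j}.
\]
This functional is increasing, commutes with adding constants, and is continuous along decreasing sequences. It satisfies
\begin{equation}\label{eq:concave}
\frac1V\int_X(u-v)\,\omega_u^n\leq I(u)-I(v)\leq\frac1V\int_X(u-v)\,\omega_v^n .
\end{equation}
If $p\colon(\cY,\omega)\to D$ is a K\"ahler family and $\Phi$ is a continuous $\omega$-psh function on $\cY$, then $\zeta\mapsto I(\Phi_\zeta)$ is continuous. The curvature formula for Deligne pairings (see \cite{PRS08}) gives
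\begin{equation}\label{eq:deligne}
\ddc I(\Phi_\zeta)=\frac1{(n+1)V}\,p_*\big((\omega+\ddc\Phi)^{n+1}-\omega^{n+1}\big).
\end{equation}
The continuous case follows from the smooth one by Richberg approximation.

Let $P(u,v)$ be the largest $\omega$-psh function below $\min(u,v)$. For bounded $\omega$-psh $u,v$, its Monge--Amp\`ere measure is carried by $\{P(u,v)=u\}\cup\{P(u,v)=v\}$ \cite[Lemma~3.7]{DDNL18}. By Di Nezza--Trapani \cite{DNT21}, every $u\in\PSH(X,\omega)$ with $u\leq0$ satisfies
\begin{equation}\label{eq:contact}
\mathbf 1_{\{u=0\}}\,\omega_u^n=\mathbf 1_{\{u=0\}}\,\omega^n .
\end{equation}

The next lemma is a form of the Legendre transform formula for the energy, cf.\ \cite{RWN14}.

\begin{lemma}\label{lem:layer}
Let $\varphi\in\PSH(X,\omega)$ be bounded. For $\tau\in\mathbb R$ and $p\in(0,1)$ put
\[
\varphi^\tau=P(\varphi-\tau,0),\qquad m(\tau)=\frac1V\int_{\{\varphi^\tau=0\}}\omega^n,\qquad\tau(p)=\max\{\tau:m(\tau)\geq p\}.
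\]
Then $I(\varphi)=\int_0^1\tau(p)\,\mathrm dp$.
\end{lemma}

\begin{proof}
For $\tau<\tau'$ we have $0\leq\varphi^\tau-\varphi^{\tau'}\leq\tau'-\tau$. Hence $m$ decreases from $1$ to $0$ and is left continuous, so $\tau(p)$ is well defined.

The difference $\varphi^\tau-\varphi^{\tau'}$ vanishes on $\{\varphi^{\tau'}=0\}$ and equals $\tau'-\tau$ on $\{\varphi^\tau=\varphi-\tau\}$. By \eqref{eq:concave} and \eqref{eq:contact},
\[
(\tau'-\tau)(1-m(\tau))\leq I(\varphi^\tau)-I(\varphi^{\tau'})\leq(\tau'-\tau)(1-m(\tau')).
\]
Take $\tau_0<\inf\varphi$ and $\tau_1>\sup\varphi$. Then $\varphi^{\tau_0}=0$ and $\varphi^{\tau_1}=\varphi-\tau_1$. Integrating, we get $I(\varphi)=\tau_0+\int_{\tau_0}^{\tau_1}m(\tau)\,\mathrm d\tau=\int_0^1\tau(p)\,\mathrm dp$.
\end{proof}

\paragraph{Divisors and integrability.}
For a prime divisor $E$ over $X$, write $v_E(s)=\vol(\mu^*\{\omega\}-s\{E\})$, and let $T(E)$ be the supremum of $\nu(u,E)$ over $u\in\PSH(X,\omega)$. If $\nu(u,E)\geq s$, then $\int_X\omega_u^n\leq v_E(s)$. For $0\leq s<T(E)$ equality holds for
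\[
V_s\coloneqq\sup\{u\in\PSH(X,\omega):u\leq0,\ \nu(u,E)\geq s\},
\]
and \cite[Theorem~3.8]{DDNL18} gives $\int_{\{V_s=0\}}\omega^n\geq v_E(s)$. Setting $s_E(p)=\sup\{s:v_E(s)\geq pV\}$, we have
\begin{equation}\label{eq:S}
S(E)=\int_0^1s_E(p)\,\mathrm dp .
\end{equation}
Since $\omega_{\lambda u}\geq(1-\lambda)\omega$ for $\lambda\in[0,1]$, we have $v_E(s)\geq(1-s/T(E))^nV$ for $s<T(E)$. Therefore, if $\ddc\psi\geq-C\omega$ and $C_0=(n+1)C$,
\begin{equation}\label{eq:TS}
T(E)\leq(n+1)S(E),\qquad\nu(\psi,E)\leq C_0S(E).
\end{equation}

\begin{lemma}\label{lem:val}
Let $u$ be qpsh, and suppose that $A(E)\geq\lambda\nu(u,E)$ whenever $x\in\mu(E)$. Then $\e^{-\lambda'u}$ is integrable near $x$ for $0<\lambda'<\lambda$.
\end{lemma}

\begin{proof}
This is the usual valuative criterion. Let $u_j\geq u$ be Demailly's quasi-equisingular approximation \cite[Theorem~2.2]{DX24}, and let $\lambda'<\lambda''<\lambda$. On a log resolution of $u_j$ one sees that $\mathcal I(\lambda''u_j)$ is trivial at $x$. For large $j$ this ideal is contained in $\mathcal I(\lambda'u)$.
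\end{proof}

\paragraph{The analytic meaning of $\delta_x$.}
The next proof follows the plan of \cite{Zha24}, with averages of envelopes in place of basis type divisors.

\begin{proposition}\label{prop:compact}
Let $\varphi_j\in\PSH(X,\omega)$ be bounded potentials with $I(\varphi_j)=0$, and let $\gamma>0$. After passing to a subsequence, every $x$ with $\delta_x(X,\omega,\psi)>\gamma$ has a neighborhood $U'$ such that
\[
\sup_j\int_{U'}\e^{-\gamma\varphi_j-\psi}\,\omega^n<\infty .
\]
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lem:layer}, put $u_{j,p}=\varphi_j^{\tau_j(p)}$ and $u_j=\int_0^1u_{j,p}\,\mathrm dp$. The $u_{j,p}$ increase with $p$ and have supremum $0$. Since $u_{j,p}\leq\varphi_j-\tau_j(p)$, the lemma gives $u_j\leq\varphi_j$.

Pass to a subsequence so that $u_j\to u$ in $L^1$ and $u_{j,p}\to u_{\infty,p}$ in $L^1$ for every rational $p$. We have $\limsup_ju_{j,p}\leq u_{\infty,p}\leq0$ at every point, so $\int_{\{u_{\infty,p}=0\}}\omega^n\geq pV$. By \eqref{eq:contact}, $u_{\infty,p}$ has mass at least $pV$. Hence $\nu(u_{\infty,p},E)\leq s_E(p)$ for every $E$.

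For $N\geq2$ we have
\[
u_j\geq\frac1Nw_j+\frac1N\sum_{i=1}^{N-1}u_{j,i/N},\qquad w_j=N\int_0^{1/N}u_{j,p}\,\mathrm dp .
\]
The $w_j$ are $\omega$-psh and bounded in $L^1$. Passing to a limit and using \eqref{eq:S}, we get $\nu(u,E)\leq T(E)/N+S(E)$. Thus $\nu(u,E)\leq S(E)$ for all $E$.

Now suppose that $\delta_x>\gamma$ and $x\in\mu(E)$. Put $\nu'=\nu(\gamma u+\psi,E)$. Then $A(E)\geq\nu'+(\delta_x-\gamma)S(E)$, while $\nu'\leq(\gamma+C_0)S(E)$ by \eqref{eq:TS}. So
\[
A(E)\geq\Big(1+\frac{\delta_x-\gamma}{\gamma+C_0}\Big)\nu' .
\]
By Lemma~\ref{lem:val}, $\e^{-\lambda(\gamma u+\psi)}$ is integrable near $x$ for some $\lambda>1$. The Demailly--Koll\'ar theorem \cite[Theorem~0.2]{DK01} then says that $\e^{-\gamma u_j-\psi}\to\e^{-\gamma u-\psi}$ in $L^1$ near $x$. As $u_j\leq\varphi_j$, we are done.
\end{proof}

\begin{proposition}\label{prop:test}
Let $U$ be a coordinate neighborhood of $x$, and let $E$ be a prime divisor over $X$ with $x\in\mu(E)$. Write $A=A(E)$, $S=S(E)$ and $\nu=\nu(\psi,E)$. There is a constant $C$ such that, for all large $t$, there are $\varphi_t\in\PSH(X,\omega)$ and open sets $\Omega_t\subseteq U$ with the following properties:
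\begin{enumerate}
\item[(i)] $0\leq\varphi_t\leq(n+1)St$ and $I(\varphi_t)\geq St$;
\item[(ii)] $\varphi_t\leq C$ and $\psi\leq C-\nu t$ within distance $\e^{-At}$ of $\Omega_t$;
\item[(iii)] $|f(x)|^2\leq C\e^{At}\int_{\Omega_t}|f|^2\,\omega^n$ for every $f\in\mathcal O(U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi_t$ be the usc regularization of $\sup_{0\leq s<T(E)}(V_s+ts)$. The pointwise bounds in (i) follow from $V_0=0$ and \eqref{eq:TS}. Since $V_s\leq P(\varphi_t-ts,0)$, the function $m$ of Lemma~\ref{lem:layer} satisfies $m(ts)\geq v_E(s)/V$. Hence $\tau(p)\geq ts_E(p)$, and $I(\varphi_t)\geq St$ by \eqref{eq:S}.

We may assume that $E$ is smooth. Let $\sigma$ be its defining section, with a smooth metric. The functions $V_s\circ\mu-s\log|\sigma|^2$ are uniformly qpsh and bounded in $L^1$, so they are uniformly bounded above. The function $\psi\circ\mu-\nu\log|\sigma|^2$ is also bounded above. The two inequalities in (ii) therefore hold on $\mu(\{|\sigma|^2<\e^{-t}\})$.

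Choose a small closed holomorphic disc in $E\cap\mu^{-1}(U)$, centered at a point over $x$, whose boundary $\Gamma$ meets no component of the exceptional locus other than $E$. If $n=1$, take $\Gamma=E$. Let $N$ be a small neighborhood of $\Gamma$, and put
\[
\Omega_t=\mu\big(N\cap\{\tfrac14\e^{-t}<|\sigma|^2<\tfrac12\e^{-t}\}\big).
\]
Near $\overline N$ the map $\mu$ is injective off $E$, and $|\det\mathrm d\mu|$ is comparable to $|\sigma|^{A-1}$. So $\|(\mathrm d\mu)^{-1}\|\leq C\e^{(A-1)t/2}$ where $|\sigma|^2$ is comparable to $\e^{-t}$. Lifting paths, we see that all points within distance $C^{-1}\e^{-At/2}$ of $\Omega_t$ lie in $\mu(\{|\sigma|^2<\e^{-t}\})$. This gives (ii).

By the maximum principle, $|f(x)|\leq\sup_\Gamma|f\circ\mu|$. Apply the mean value inequality to $|f\circ\mu|^2$ on products of a polydisc in $E$ with a normal annulus of area comparable to $\e^{-t}$. Changing variables gives (iii).
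\end{proof}

\begin{corollary}\label{cor:MT}
$C_\gamma(X,\omega,\psi)$ is finite for $0<\gamma<\delta(X,\omega,\psi)$ and infinite for $\gamma>\delta(X,\omega,\psi)$.
\end{corollary}

\begin{proof}
For the first claim, apply Proposition~\ref{prop:compact} to a maximizing sequence. For the second, choose $E$ with $A-\nu<\gamma S$. Proposition~\ref{prop:test} with $f=1$ gives $C_\gamma\geq C^{-1}\e^{(\gamma S-A+\nu)t}$ for all large $t$.
\end{proof}

\paragraph{Regularization with estimates.}
We need a quantitative form of the construction of B\l ocki--Ko\l odziej \cite{BK07}.

\begin{lemma}\label{lem:smooth}
There is a constant $C_1$ with the following property. Let $\varphi\in\PSH(X,\omega)$ satisfy $0\leq\varphi\leq L$ with $L\geq1$. Let $0<r<1/C_1$ be such that $\eta\coloneqq C_1L/|\log r|\leq1/2$. Then there is $\varphi'\in C^\infty(X)$ with
\[
\omega_{\varphi'}\geq\eta\omega,\qquad\|\varphi'\|_{C^2}\leq C_1r^{-3},\qquad\varphi(y)-2\eta L\leq\varphi'(y)\leq\sup_{B(y,C_1r)}\varphi+C_1 .
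\]
In a K\"ahler family, one $C_1$ works for all fibers over a compact set.
\end{lemma}

\begin{proof}
Put $\lambda=L/|\log r|$, so that $\lambda\geq r$. Take finitely many coordinate balls $U_i'\Subset U_i$ such that the $U_i'$ cover $X$ and $\omega=\ddc\rho_i$ near $\overline U_i$. Let $M_i(y,r)$ be the supremum of $\varphi+\rho_i$ on the coordinate ball of radius $r$ about $y$. It is convex and increasing in $\log r$, with total variation $O(L)$. Hence $M_i(y,\Lambda r)-M_i(y,r)=O(\lambda)$ for each fixed $\Lambda>0$.

Let $\chi_r$ be a radial mollifier supported in $\{r/2\leq|z|\leq r\}$, and put $v_i=(\varphi+\rho_i)*\chi_r-\rho_i\geq\varphi$. Harnack's inequality gives
\[
0\leq M_i(y,r)-(v_i+\rho_i)(y)\leq C\big(M_i(y,r)-M_i(y,r/4)\big)=O(\lambda).
\]
Balls in different charts are comparable, so $v_i-v_k=O(\lambda)$ on overlaps.

Choose smooth $\theta_i\leq0$, equal to $0$ on $U_i'$ and to $-1$ near $\partial U_i$. For a large fixed $C'$, the regularized maximum $\varphi''$, with parameter $\lambda$, of the functions $v_i+C'\lambda\theta_i$ is smooth on $X$. It satisfies $\varphi''\geq\varphi$ and $\omega_{\varphi''}\geq-C\lambda\omega$. Its $C^2$ norm is $O(Lr^{-2}+L^2r^{-2}/\lambda)=O(r^{-3})$. For $C_1$ large, $\varphi'=(1-2\eta)\varphi''$ has the required properties. In a family, use the restrictions of finitely many product charts.
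\end{proof}

\section{A minimum principle over the space of K\"ahler potentials}

Let $\pi\colon(\cX,\omega)\to B$ be a K\"ahler family with $n$-dimensional fibers, and let $\psi$ be qpsh on $\cX$. Fix a chart $W=B_0\times U$ in which $\pi$ is the first projection. Here $B_0$ and $U$ are balls, and the chart extends to a neighborhood of $\overline W$. Adding to $\omega$ a multiple of $\pi^*\ddc|b|^2$ does not change the forms $\omega_b$. So we may assume that $\omega$ is K\"ahler and $\ddc\psi\geq-C_2\omega$ near $\pi^{-1}(\overline B_0)$.

\paragraph{Definition of the function $G_\gamma$.}
Fix $\gamma>0$ and a smooth function $\rho$ near $\overline W$ with $\ddc\rho\geq(\gamma+C_2)\omega$. For $(b,z)\in W$ and bounded $\varphi\in\PSH(X_b,\omega_b)$, let
\[
K_{b,\varphi}(z)\coloneqq\sup\Big\{|f(z)|^2:f\in\mathcal O(U),\ \int_U|f|^2\e^{-\gamma\varphi-\psi_b-\rho_b}\leq1\Big\},
\]
where the integral is taken with respect to Lebesgue measure. Define
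\begin{equation}\label{eq:G}
G_\gamma(b,z)\coloneqq\inf_{\varphi\in\PSH(X_b,\omega_b)\cap L^\infty}\big(\log K_{b,\varphi}(z)-\gamma I(\varphi)\big).
\end{equation}

Montel's theorem and Fatou's lemma give two facts. First, $K_{b,\varphi_j}\searrow K_{b,\varphi}$ when $\varphi_j\searrow\varphi$. By \cite{BK07}, it is therefore enough to use smooth K\"ahler potentials in \eqref{eq:G}. Second, $K_{b,\Phi_b}(z)$ is usc in $(b,z)$ whenever $\Phi$ is continuous, because $\psi$ is usc. A smooth K\"ahler potential on one fiber extends to a smooth family of K\"ahler potentials on nearby fibers. Hence $G_\gamma$ is usc.

Let $g$ be a smooth function on $B_0$ with $\ddc g=\pi_*\omega^{n+1}/((n+1)V)$.

\begin{theorem}\label{thm:min}
The function $G_\gamma-\gamma\,g\circ\pi$ is plurisubharmonic on $W$, or identically $-\infty$.
\end{theorem}

\begin{proof}
We check the mean value inequality on an affine disc $\zeta\mapsto(b(\zeta),z(\zeta))\in W$, $\zeta\in\overline{\mathbb D}$. Let $\cY\to\overline{\mathbb D}$ be the pullback of the family by $b(\zeta)$. For a continuous function $\Phi$ on $\cY$ that is $\omega$-psh on the fibers, put
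\[
F_\Phi(\zeta)=\log K_{b(\zeta),\Phi_\zeta}(z(\zeta))-\gamma I(\Phi_\zeta).
\]
This function is usc on $\overline{\mathbb D}$.

Let $h$ be continuous on $\partial\mathbb D$ with $h(\zeta)>G_\gamma(b(\zeta),z(\zeta))$, and let $\varepsilon>0$. We can cover $\partial\mathbb D$ by finitely many small discs $D_i$ and choose smooth functions $\varphi_i$ on $\cY$ as follows: $\varphi_i$ is a K\"ahler potential on the fibers over $D_i$, and $F_{\varphi_i}<h$ on $D_i\cap\partial\mathbb D$.

Take smooth $\chi_i\geq0$ supported in $D_i$, with $\sum\chi_i\leq1$ and with equality on $\partial\mathbb D$. Then $\Phi^0=\sum\chi_i\varphi_i$ is a K\"ahler potential on every fiber. The function $F_{\Phi^0}$ has an upper bound that does not depend on the $\chi_i$. We can arrange that, off a subset of $\partial\mathbb D$ of arbitrarily small length, one of the $\chi_i$ equals $1$. Writing $\langle\cdot\rangle$ for the mean over $\partial\mathbb D$, we obtain
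\[
\langle F_{\Phi^0}\rangle\leq\langle h\rangle+\varepsilon .
\]

For large $R$, the function $\Phi^0+R(|\zeta|^2-1)$ is strictly $\omega$-psh on $\cY$. On a compact K\"ahler manifold with boundary, the homogeneous Dirichlet problem has a continuous solution whenever the boundary data have such an extension \cite{Che00,Bou12}. So there is a continuous $\omega$-psh function $\Phi$ on $\cY$ with
\[
(\omega+\ddc\Phi)^{n+1}=0,\qquad\Phi|_{\partial\cY}=\Phi^0 .
\]
By \eqref{eq:deligne}, $I(\Phi_\zeta)+g(b(\zeta))$ is harmonic.

The weight $\gamma\Phi+\psi+\rho$ is psh, or identically $-\infty$, on $\mathbb D\times U$. Berndtsson's theorem \cite[Theorem~1.1]{Ber06} says that the logarithm of the fiberwise Bergman kernel is then psh in $(\zeta,z)$, or identically $-\infty$. Thus $F_\Phi-\gamma\,g\circ b$ satisfies the mean value inequality, and
\[
G_\gamma(b(0),z(0))-\gamma g(b(0))\leq F_\Phi(0)-\gamma g(b(0))\leq\langle h-\gamma\,g\circ b\rangle+\varepsilon .
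\]
Now let $\varepsilon\to0$ and let $h$ decrease to the boundary values of $G_\gamma$.
\end{proof}

\paragraph{Singularities of $G_\gamma$.}
For $x=(b,z)\in W$ we abbreviate $\delta_x=\delta_x(X_b,\omega_b,\psi_b)$.

\begin{proposition}\label{prop:finite}
If $\delta_x>\gamma$, then $G_\gamma(x)>-\infty$.
\end{proposition}

\begin{proof}
Take a minimizing sequence $\varphi_j$ in \eqref{eq:G} with $I(\varphi_j)=0$, and put $w_j=\gamma\varphi_j+\psi_b+\rho_b$. By Proposition~\ref{prop:compact}, we may assume that $\int_{U'}\e^{-w_j}\leq C$ on a neighborhood $U'\subseteq U$ of $z$.

Let $\chi$ be a cutoff function supported in $U'$ and equal to $1$ near $z$. H\"ormander's theorem on $U$, with the psh weight $w_j+n\log|\cdot-z|^2$, gives $v_j$ with
\[
\bar\partial v_j=\bar\partial\chi,\qquad\int_U|v_j|^2\,|\cdot-z|^{-2n}\e^{-w_j}\leq C'.
\]
Then $f_j=\chi-v_j$ is holomorphic, $f_j(z)=1$, and $\int_U|f_j|^2\e^{-w_j}$ is bounded. So $K_{b,\varphi_j}(z)$ is bounded away from $0$.
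\end{proof}

\begin{proposition}\label{prop:lelong}
Suppose that $\psi$ is of H\"older type and $0\leq c<\gamma$. There is $\kappa>0$ such that every $x\in W$ with $\delta_x\leq c$ satisfies
\[
G_\gamma(x')\leq\kappa\log|x'-x|+O(1)\qquad\text{as }x'\to x.
\]
\end{proposition}

The point is that $\kappa$ is independent of $x$. The term $O(1)$, and the unnumbered constants below, may depend on $x$ and on the divisor chosen in the proof.

\begin{proof}
There is $a>0$ such that, for nearby points $y,y'\in\pi^{-1}(\overline B_0)$,
\begin{equation}\label{eq:holder}
\psi(y')\leq\max\{\psi(y),\,a\log\dist(y,y')\}+C .
\end{equation}
Write $x=(b,z)$ and $x'=(b',z')$. If $\psi_b\equiv-\infty$, taking $\varphi=0$ in \eqref{eq:G} gives the claim for any $\kappa\leq a$. Assume from now on that $\psi_b\not\equiv-\infty$.

\smallskip\noindent\emph{Step 1: choice of constants.}
Put $c'=(c+\gamma)/2$, $\varepsilon=\gamma-c'$ and $C_0=(n+1)C_2$. Let $C_1$ be the constant of Lemma~\ref{lem:smooth} over $\overline B_0$. Choose $M>c'+C_0$ so large that $\eta=(n+1)C_1/M$ satisfies
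\[
\eta\leq\tfrac12,\qquad2(n+1)\gamma\eta\leq\varepsilon/2 .
\]
Then set
\[
M'=\max\{(3n+1)M,\ C_0/a,\ (n+1)\gamma\}.
\]
None of these numbers depends on $x$.

Since $\delta_x<c'$, there is a prime divisor $E$ over $X_b$, whose center contains $x$, with $A-\nu\leq c'S$. By \eqref{eq:TS},
\begin{equation}\label{eq:AS}
\nu\leq C_0S,\qquad A<MS .
\end{equation}
Define $t$ by $|x'-x|=\e^{-M'St}$, and put $r=\e^{-MSt}$ and $L=(n+1)St$. Note that $t\to\infty$ as $x'\to x$.

\smallskip\noindent\emph{Step 2: a potential on $X_{b'}$.}
Take $\varphi_t$ and $\Omega_t$ from Proposition~\ref{prop:test} on $X_b$. Let $\varphi'$ be the regularization of $\varphi_t$ given by Lemma~\ref{lem:smooth} for these $L$ and $r$. Transport $\varphi'$ to a function $\tilde\varphi$ on $X_{b'}$ using a smooth local trivialization of the family.

Under this trivialization, the complex structures and the K\"ahler forms of the two fibers differ by $O(|b'-b|)$ in $C^1$. Moreover $|b'-b|\leq r^{3n+1}$. So the forms $\omega_{b'}+\ddc\tilde\varphi$ and $\omega_b+\ddc\varphi'$ are $O(r^{-3})$, and they differ by $O(r^{3n-2})$. The second is at least $\eta\omega_b$, so $\tilde\varphi$ is a K\"ahler potential for large $t$. The two energies differ by $O(Lr)=o(1)$. Therefore
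\begin{equation}\label{eq:energy}
\gamma I(\tilde\varphi)\geq\gamma(St-2\eta L)-C\geq(\gamma-\varepsilon/2)St-C .
\end{equation}
By \eqref{eq:AS} we have $r=o(\e^{-At})$ and $a\log|b'-b|\leq-\nu t$. Proposition~\ref{prop:test}(ii) and \eqref{eq:holder} then give
\begin{equation}\label{eq:tube}
\tilde\varphi\leq C\quad\text{and}\quad\psi\leq C-\nu t\qquad\text{on }\{b'\}\times\Omega_t .
\end{equation}

\smallskip\noindent\emph{Step 3: the Bergman kernel.}
Let $f\in\mathcal O(U)$ satisfy $\int_U|f|^2\e^{-\gamma\tilde\varphi-\psi_{b'}-\rho_{b'}}\leq1$. By \eqref{eq:tube} and Proposition~\ref{prop:test}(iii),
\[
|f(z)|^2\leq C\e^{(A-\nu)t}\leq C\e^{c'St}.
\]
Since $\tilde\varphi\leq L+C$, we also have $\int_U|f|^2\leq C\e^{\gamma L}$. Cauchy's estimate and the choice of $M'$ give
\[
|f(z')-f(z)|^2\leq C|z'-z|^2\e^{\gamma L}\leq C .
\]
Hence $K_{b',\tilde\varphi}(z')\leq C\e^{c'St}$. Together with \eqref{eq:energy}, this yields
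\[
G_\gamma(x')\leq C-\frac\varepsilon2St=C+\frac{\varepsilon}{2M'}\log|x'-x| .
\]
So $\kappa=\min\{a,\varepsilon/(2M')\}$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c\geq0$ and a chart $W$ as above. For $\gamma>c$, let $\kappa$ be given by Proposition~\ref{prop:lelong}. Let $Y_\gamma\subseteq W$ be the set where the Lelong number of $G_\gamma$ is at least $\kappa/2$, with $Y_\gamma=W$ if $G_\gamma\equiv-\infty$. By Theorem~\ref{thm:min} and Siu's theorem \cite{Siu74}, $Y_\gamma$ is analytic. Propositions~\ref{prop:finite} and~\ref{prop:lelong} give
\[
Z_c\cap W\subseteq Y_\gamma\subseteq Z_\gamma\cap W .
\]
Hence $Z_c\cap W=\bigcap_{\gamma>c}Y_\gamma$ is analytic in $W$.

In particular $x\mapsto\delta_x$ is lower semicontinuous, so it attains its minimum on each fiber. The second set in the theorem is therefore $\pi(Z_c)$. It is analytic by Remmert's proper mapping theorem.
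\end{proof}

\section{Applications to traces and products}

\paragraph{Thresholds of traces.}
We recall the construction of \cite{DX24}. Let $\psi$ be qpsh on a compact K\"ahler manifold $(\cX,\omega)$, and choose $\theta=C\omega$ so that $\theta+\ddc\psi$ is a K\"ahler current. Let $\psi_j\searrow\psi$ be Demailly's quasi-equisingular approximation. If $Y$ is a connected submanifold with $\nu(\psi,Y)=0$, then $\Tr_Y\psi$ is the decreasing limit of the model potentials $P_{\theta|_Y}[\psi_j|_Y]$. By \cite[Proposition~2.1 and Lemma~3.2]{DX24},
\begin{equation}\label{eq:tracenu}
\nu(\Tr_Y\psi,E)=\sup_j\nu(\psi_j|_Y,E)
\end{equation}
for every prime divisor $E$ over $Y$. If $\nu(\psi,Y)>0$, then $\psi_j|_Y\equiv-\infty$ for large $j$.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
By \eqref{eq:delta} and \eqref{eq:tracenu}, for every $b\in B^\circ$,
\[
d(b)\coloneqq\delta(X_b,\omega_b,\Tr_{X_b}\psi)=\inf_j\delta(X_b,\omega_b,\psi_j|_{X_b}).
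\]
So $\{d<c\}$ is the union of the sets $\{b:\delta(X_b,\omega_b,\psi_j|_{X_b})\leq c'\}$ over all $j$ and all rational $c'<c$. These sets are analytic by Theorem~\ref{thm:main}, since each $\psi_j$ has analytic singularities. For $c=\sup d$ they are proper subsets of $B^\circ$, which proves the last assertion.
\end{proof}

\begin{example}\label{ex:sharp}\normalfont
Let $\cX=\mathbb P^1_b\times\mathbb P^1_z$, with fibers of volume $1$. For a qpsh function $h$ on the base, put
\[
\psi(b,z)=\max\Big\{\log\frac{|z|^2}{1+|z|^2},\,h(b)\Big\}.
\]
Then $\delta(X_b,\omega_b,\psi_b)$ equals $0$ on $\{h=-\infty\}$ and $2$ elsewhere.

First take $h$ with zero Lelong numbers and an uncountable polar set. The threshold of the naive restriction jumps on that set. The threshold of the trace is identically $2$, since $\psi$ has zero Lelong numbers.

Next take $h=\sum_k2^{-k}\log\dist(b,b_k)^2$, for the chordal distance and a dense sequence $b_k$. By \cite[Example~3.7 and Lemma~3.9(i)]{DX24}, the trace over each $b_k$ has Lelong number at least $1$ at $z=0$. On the other fibers it has zero Lelong numbers. So the threshold of the trace jumps exactly on the countable dense set $\{b_k\}$.
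\end{example}

\paragraph{Products.}
Let $X=X_1\times X_2$ and $\omega=\omega_1+\omega_2$. Denote the energies of the factors by $I_1,I_2$, and their normalized volume forms by $\lambda_1,\lambda_2$. Then $\omega^n/V=\lambda_1\otimes\lambda_2$. Theorem~\ref{thm:product} follows from an inequality of Fubini type.

\begin{proposition}\label{prop:fubini}
Let $\varphi$ be a smooth K\"ahler potential on $X$, and put $\chi(y)=I_1(\varphi(\cdot,y))$. Then $\chi\in\PSH(X_2,\omega_2)$ and $I(\varphi)\leq I_2(\chi)$.
\end{proposition}

\begin{proof}
We first note a consequence of \eqref{eq:concave} and the continuity of the Monge--Amp\`ere operator under uniform convergence. If $v_s$ are continuous potentials and $v_s/s\to v$ uniformly as $s\searrow0$, then $I(v_s)/s$ tends to the mean of $v$.

Let $(\varphi_s)_{s\in[0,1]}$ be the weak geodesic from $0$ to $\varphi$. It is $C^1$ by \cite{Che00}, and $I(\varphi_s)$ is affine by \eqref{eq:deligne}. Thus $I(\varphi)=\int_X\dot\varphi_0\,\mathrm d\lambda_1\mathrm d\lambda_2$.

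Put $\chi_s(y)=I_1(\varphi_s(\cdot,y))$. Apply \eqref{eq:deligne} with fiber $X_1$, over the product of $X_2$ and an annulus. It shows that $(\chi_s)$ is a continuous subgeodesic in $\PSH(X_2,\omega_2)$. Hence $\chi_s(y)$ and $I_2(\chi_s)$ are convex in $s$.

As $s\searrow0$, the quotients $\chi_s/s$ decrease to $\int_{X_1}\dot\varphi_0\,\mathrm d\lambda_1$. The convergence is uniform by Dini's theorem. By convexity,
\[
I_2(\chi_1)\geq\lim_{s\searrow0}\frac{I_2(\chi_s)}s=\int_X\dot\varphi_0\,\mathrm d\lambda_1\mathrm d\lambda_2=I(\varphi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Write $C^{(i)}=C_\gamma(X_i,\omega_i,\psi_i)$. Since $I(\varphi_1+\varphi_2)=I_1(\varphi_1)+I_2(\varphi_2)$, the constant of the product is at least $C^{(1)}C^{(2)}$.

For the converse it suffices, by monotone approximation, to consider a smooth K\"ahler potential $\varphi$. Integrating first over $X_1$ and then over $X_2$, and using Proposition~\ref{prop:fubini}, we get
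\[
\int_X\e^{-\gamma\varphi-\psi_1-\psi_2}\,\mathrm d\lambda_1\mathrm d\lambda_2
\leq C^{(1)}\int_{X_2}\e^{-\gamma\chi-\psi_2}\,\mathrm d\lambda_2
\leq C^{(1)}C^{(2)}\e^{-\gamma I_2(\chi)}
\leq C^{(1)}C^{(2)}\e^{-\gamma I(\varphi)}.
\]
The formula for $\delta$ follows from Corollary~\ref{cor:MT}.
\end{proof}

\paragraph{Manifolds without subvarieties.}
The last result applies to very general complex tori and very general K3 surfaces. By Corollary~\ref{cor:MT}, it gives their optimal Moser--Trudinger exponent in every K\"ahler class.

\begin{proposition}\label{prop:simple}
Suppose that every proper analytic subset of $X$ is finite. Then $\delta_x(X,\omega,0)=(n+1)V^{-1/n}$ for every $x\in X$.
\end{proposition}

\begin{proof}
Let $E$ be a prime divisor over $X$ with $x\in\mu(E)$, so that $\mu(E)=\{x\}$. Let $0<s<T(E)$. By \cite{Bou02}, $v_E(s)$ is the supremum of the masses of K\"ahler currents with analytic singularities in $\mu^*\{\omega\}-s\{E\}$.

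Each such current corresponds to some $u\in\PSH(X,\omega)$ with $\nu(u,E)\geq s$, and $u$ is locally bounded off a finite set. The full Bedford--Taylor--Demailly measure of $u$ has mass $V$. The integrability exponent $c_x(u)$ is at most $A(E)/s$, and the atom at $x$ has mass at least $(n/c_x(u))^n$ \cite{DPh14}. Hence
\[
v_E(s)\leq V-\big(ns/A(E)\big)^n .
\]
Integrating gives $S(E)\leq A(E)V^{1/n}/(n+1)$.

Now let $E$ be the exceptional divisor of the blow-up of $x$, so that $A(E)=n$. Every positive dimensional proper irreducible subvariety of the blow-up lies in $E$. By the Demailly--P\u aun criterion \cite{DP04}, $\mu^*\{\omega\}-s\{E\}$ is K\"ahler for $0<s<V^{1/n}$. Thus $v_E(s)=V-s^n$ on this interval, and equality holds.
\end{proof}

\end{document}
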